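\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usetikzlibrary{decorations.markings}
\tikzset{ar/.style={postaction={decorate},decoration={markings,mark=at position 0.55 with {\arrow{>}}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\GL}{\mathfrak{gl}}
\newcommand{\SL}{\mathfrak{sl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Kar}{\operatorname{Kar}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Foam}{\mathbf{F}_N^{\varepsilon}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

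\title{Faces of $\GL_N$ webs and indecomposable objects in the foam category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decompose every $\GL_N$ web without adjacent inner faces into indecomposables in the $\GL_N$ foam category. The decomposition holds over $\Z$, for all $N$ and for arbitrary labels and orientations. For outerplanar webs, whose inner faces may be adjacent, we compute the lowest degree of the endomorphism algebra and its rank in that degree. When the inner faces form an ADE diagram and none of their sides is labeled $0$ or $N$, the web is indecomposable exactly when each face satisfies one linear inequality. In type $\widetilde D_4$ we exhibit a $\GL_4$ web whose decomposability depends on the characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background on webs}
Webs are planar diagrams for intertwiners between tensor products of fundamental representations of a quantum group. Kuperberg \cite{Kup} found a complete set of relations among them in rank two, and Cautis, Kamnitzer and Morrison \cite{CKM} did so in type A. For $\SL_3$, a basis of each invariant space is given by the non-elliptic webs, in which every inner face has at least six sides. In higher rank, polygons with six or more sides can be linearly dependent through Morrison's Kekul\'e relations \cite{Mor}. The smallest of these involves hexagons and appears in the rotation-invariant $\SL_4$ basis of Gaetz, Pechenik, Pfannerer, Striker and Swanson \cite{GPPSS}.

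\subsection{Background on link homology}
The Murakami--Ohtsuki--Yamada (MOY) evaluation of webs \cite{MOY} is categorified in the course of constructing $\GL_N$ link homology, by matrix factorizations \cite{KR,Wu} or by foams \cite{QR,RW}. Webs then become objects of a graded additive category, and one can ask for their indecomposable summands. In characteristic zero these correspond to dual canonical basis elements; see \cite{Mac,Tub} for the statement in terms of web algebras. For $\SL_3$, Robert proved that a large family of non-elliptic webs is indecomposable \cite{R1} and characterized the decomposable webs by red graphs \cite{R2}.

For larger $N$, Grlj, Khovanov, Wu and Zhang \cite{GKWZ} studied the hexagon with sides labeled alternately $1$ and $2$. They decomposed it into indecomposables for $N=4,5$ and conjectured the answer for all $N$. Grlj, Lei and Wagner \cite{GLW} proved that conjecture and constructed idempotents on polygons that categorify all the Kekul\'e relations. They also settled indecomposability for the $2m$-gons with sides labeled alternately $i$ and $i+1$. They left open the indecomposability of the summands for other boundary labels.

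\subsection{Summary of the results}
Our results are stated in terms of an integer $d_f$ attached to an inner face $f$, its \emph{defect} (Definition \ref{def:defect}). If $f$ is bounded by a directed cycle, then $d_f$ is $N$ minus the total label entering the cycle. The hexagon of \cite{GKWZ} has defect $N-3$.

First, let $W$ be any web in which no edge has inner faces on both sides. Theorem \ref{thm:main} gives a decomposition over $\Z$,
\[
W\;\cong\;\bigoplus_{s}\ \prod_{d_f>0}\qb{d_f}{s_f}\; V[-s],
\]
where $s$ runs over an explicit box. The objects $V[-s]$ are indecomposable and pairwise non-isomorphic, even up to shift. The case of one face covers all polygons, with arbitrary labels and orientations, and so includes the boundary labels left open in \cite{GLW}.

Second, we allow adjacent faces. A web is outerplanar if each vertex lies on a face that meets the boundary of the disk. Its inner faces then form a forest. Theorem \ref{thm:pairing} shows that the lowest degree of $\End(W)$ is $-2\max Q_W$, where
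\[
Q_W(a)=\sum_f a_f(d_f-a_f)+\sum_{f\sim g}a_fa_g
\]
and $a$ runs over the lattice points of an explicit polytope. The rank in that degree is the number of maximizers. If the forest is a union of ADE diagrams and the sides of the inner faces have labels in $[1,N-1]$, we deduce that
\[
W\text{ is indecomposable}\iff d_f\le 0\text{ for every inner face }f
\]
(Theorem \ref{thm:ADE}). The ADE hypothesis cannot be dropped. Proposition \ref{prop:D4} gives a $\GL_4$ web of type $\widetilde D_4$, with all defects zero, that is decomposable over a field exactly when the characteristic is not $2$.

Several of our tools have earlier sources. The splitting comes from foams that attach a disk to a face. Such foams are used in \cite{GKWZ,GLW}, and for the polygons in the Kekul\'e relations the existence of a splitting is due to \cite{GLW}. We prove the version we need, for a face with any orientations, by showing that these foams satisfy Clifford relations. For a circle, this is the classical description of the cohomology of Grassmannians as exterior powers of the cohomology of projective space. Our main contribution is the indecomposability statements and the pairing formula behind them, for which we use quantum skew Howe duality \cite{CKM}. The function $Q_W$ is an analogue of the quadratic form by which Lusztig \cite{Lus} and Reineke \cite{Rei} detect tight monomials, and of the index of a red graph in \cite{R2}.

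\section{$\GL_N$ webs and foams}

This section fixes conventions, which mostly follow \cite{GKWZ}, and records two lemmas on foam evaluation. Throughout, $N\ge2$.

\subsection{$\GL_N$ webs}\label{sec:webs}
A \emph{web} is an oriented trivalent graph in a disk, possibly with circles and with endpoints on the boundary. Each edge $e$ has a label $\ell_e\in[0,N]$. Each vertex is a \emph{merge} (two edges in, one out) or a \emph{split} (one in, two out), and the labels satisfy the flow condition. Edges labeled $0$ may be erased. A diagram with a label outside $[0,N]$ is zero. A face is \emph{outer} if it meets the boundary of the disk and \emph{inner} otherwise.

We write $[n]$ and $\qb nk$ for the balanced quantum integers and binomials. For Laurent series in $q$, the notation $x\approx y$ means $x\in(1+q\,\mathbb C[[q]])\,y$. Thus $\qb nk\approx q^{-k(n-k)}$ for $0\le k\le n$.

Let $\overline W$ be the mirror image of $W$ with its orientations reversed. For webs $W,W'$ with the same boundary $\varepsilon$, put
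\[
(W,W')=q^{\deg\varepsilon}\langle\overline WW'\rangle,\qquad \deg\varepsilon=\tfrac12\sum\ell(N-\ell),
\]
where the sum runs over the boundary labels and $\langle\cdot\rangle$ is the MOY evaluation. This pairing is symmetric.

A \emph{coloring} assigns to each edge $e$ a set of $\ell_e$ \emph{pigments} from $\{1,\dots,N\}$, compatibly with the flow. The MOY evaluation has nonnegative coefficients and counts colorings at $q=1$. It is never zero, because every web has a \emph{standard coloring}. To define it, choose integers $h(f)$ for all faces so that the label of each edge is the value $h$ on its left minus the value $h'$ on its right. Then color the edge by the residues of $h'+1,\dots,h$ modulo $N$.

By \cite{CKM}, webs define intertwiners of $U_q(\SL_N)$-modules, with the label $\ell$ standing for the exterior power $\Lambda^\ell$. Closed diagrams can be evaluated on the sphere. A \emph{reorientation} of a web reverses some edges, replacing their labels $\ell$ by $N-\ell$, in such a way that merges remain merges and splits remain splits. At each vertex it reverses either no edge, or the thick edge and one thin edge. By the tag relations of \cite[Section 2.2]{CKM}, the new vertex equals the old one up to sign, once \emph{tags} are placed on the reversed edges. Tags are isomorphisms $\Lambda^{N-\ell}\cong(\Lambda^\ell)^*$, and two consecutive tags cancel up to sign. Since MOY evaluations are positive, reorientation preserves the evaluation of a closed web.

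\subsection{$\GL_N$ foam evaluation}
We use the foams of Robert and Wagner \cite{RW}. Consider a closed foam $F$ with a coloring $\mathbf c$. Let $F_i$ be the surface formed by the facets that carry the pigment $i$. Let $F_{ij}$ be formed by the facets that carry exactly one of $i,j$, and $F_{i\cap j}$ by those that carry both.

Along each boundary circle of $F_{i\cap j}$, the surface $F_i$ branches off to one side of the oriented surface $F_j$. For an \emph{ordered} pair $(i,j)$, let $\theta_{ij}$ count the circles along which $F_i$ branches off to the left. We fix the orientation of the plane so that, for $i<j$, these are the positive circles of \cite{RW}. The evaluation is $\langle F\rangle=\sum_{\mathbf c}\langle F,\mathbf c\rangle$, where
\[
\langle F,\mathbf c\rangle=(-1)^{\sum_i i\chi(F_i)/2+\sum_{i<j}\theta_{ij}}\;P(F,\mathbf c)\prod_{i<j}(X_i-X_j)^{-\chi(F_{ij})/2}.
\]
Here $P(F,\mathbf c)$ is the product of the decorations, each evaluated at the variables of the pigments on its facet.

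\begin{lemma}\label{lem:tau}
Put $\tau_{ij}=(-1)^{\chi(F_j)/2+\theta_{ij}}(X_i-X_j)^{-\chi(F_{ij})/2}$. Then $\tau_{ij}=\tau_{ji}$, and
\[
\langle F,\mathbf c\rangle=P(F,\mathbf c)\prod_i(-1)^{\chi(F_i)/2}\prod_{i<j}\tau_{ij}.
\]
\end{lemma}

\begin{proof}
The product formula is a regrouping of the signs. We have $\chi(F_{ij})=\chi(F_i)+\chi(F_j)-2\chi(F_{i\cap j})$, so $\tau_{ij}/\tau_{ji}$ is $-1$ to the power $\chi(F_{i\cap j})+\theta_{ij}+\theta_{ji}$. This exponent is even, because $F_{i\cap j}$ is an orientable surface with $\theta_{ij}+\theta_{ji}$ boundary circles.
\end{proof}

\subsection{Indecomposable objects in $\Kar(\Foam)$}
The category $\Foam$ has as objects the webs with boundary $\varepsilon$. Its morphisms are linear combinations of foams, modulo those all of whose closures evaluate to zero. It is defined over $\Z[X_1,\dots,X_N]^{\mathfrak S_N}$, with $\deg X_i=2$. We extend scalars from $\Z$ to an arbitrary integral domain $\kk$; the case $\kk=\mathbb Q$ is that of \cite{GKWZ}. The degree of a foam is $\deg\varepsilon-\sum_{i<j}\chi(F_{ij})$ plus the degree of its decorations, for any coloring.

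We rely on \cite[Theorem 3.30]{RW} in the following form:
\begin{equation}\label{eq:rank}
\Hom(W,W')\text{ is a free graded module of graded rank }(W,W').
\end{equation}

Let $\Kar(\Foam)$ be the graded additive Karoubi envelope. For $p=\sum p_iq^i$ with $p_i\in\Z_{\ge0}$, we write $pV=\bigoplus_iV\{i\}^{\oplus p_i}$. Borrowing a term from \cite{Lus}, call an object $V$ \emph{tight} if $\End(V)$ vanishes in negative degrees and $\End^0(V)\cong\kk$. A tight object is indecomposable. By \eqref{eq:rank}, a web $W$ is tight if and only if $(W,W)\approx1$.

\begin{lemma}\label{lem:nonzero}
Let $F$ be an undecorated foam between webs. Suppose that $F$ has a coloring, and that each coloring of $F$ is determined by its restriction to $\partial F$. Then $F\neq0$ over every $\kk$.
\end{lemma}

\begin{proof}
Close $F$ with its mirror image and fix a coloring $\mathbf c_0$ of the result. Any other coloring $\mathbf c$ differs from $\mathbf c_0$ on some facet $\phi$ of the mirror half. Decorate $\phi$ with the sum of its variables minus $\sum_{i\in\mathbf c(\phi)}X_i$. Doing this for every $\mathbf c\ne\mathbf c_0$ gives a $\Z[X_1,\dots,X_N]$-linear combination of closures of $F$ to which only $\mathbf c_0$ contributes. Its value is a quotient of products of nonzero linear forms with coefficients $0,\pm1$. This value is nonzero over $\kk$.
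\end{proof}

\section{Definition and properties of the defect}

This section takes place in the web category. We define the defect and compute the pairings that will control indecomposability.

\subsection{Faces and polygons}

\begin{definition}\label{def:defect}
Let $f$ be an inner face whose closure is a disk. The edges and vertices of $\partial f$ are its \emph{sides} and \emph{corners}. The third edge at a corner $v$ is a \emph{leg}, and we denote its label by $\ell_v$. A side is \emph{positive} if it runs counterclockwise around $f$ and \emph{negative} otherwise. A corner is \emph{straight} if its two sides have the same sign and \emph{turning} otherwise. The \emph{level} of a side and the \emph{weight} of a corner are
\[
\kappa_e=\begin{cases}\ell_e,&e\text{ positive},\\ N-\ell_e,&e\text{ negative},\end{cases}
\qquad
w_v=\begin{cases}\ell_v,&v\text{ straight},\\ N-\ell_v,&v\text{ turning}.\end{cases}
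\]
As one goes counterclockwise, the flow condition makes the level rise by $w_v$ at a merge and drop by $w_v$ at a split. We may therefore set
\[
n_f=\sum_{v\text{ merge}}w_v=\sum_{v\text{ split}}w_v,\qquad d_f=N-n_f.
\]
The integer $d_f$ is the \emph{defect} of $f$. For $k\in\Z$, let $W[k]$ be obtained from $W$ by adding $k$ to the level of every side of $f$. The legs and the defect of $f$ are the same in all $W[k]$.
\end{definition}

Levels, weights, defects and $\deg\varepsilon$ are unchanged by reorientation. A circle has defect $N$, and a digon with parallel sides $k,l$ has defect $k+l$. For $N=3$ and labels in $\{1,2\}$, a $2m$-gon has defect $3-m$, so the inequality $d_f\le0$ is Kuperberg's non-ellipticity.

A \emph{polygon} is a web consisting of the boundary of one face and legs that run to the boundary of the disk. Let $U_{a,b}$ be the irreducible module of highest weight $(1^a,0^{N-a-b},(-1)^b)$. At a corner $v$, let $\kappa_v^-\le\kappa_v^+$ be the levels of the two sides, so that $w_v=\kappa^+_v-\kappa^-_v$.

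\begin{proposition}\label{prop:polygon}
Let $P$ be a polygon of defect $d$, and let $r\ge0$. Then
\begin{equation}\label{eq:polygon}
(P[r],P)=\sum_a q^{\deg\varepsilon}\dim_qU_{a,b}\prod_{v\text{ merge}}\qb{\kappa_v^+-a}{w_v}\prod_{v\text{ split}}\qb{N-b-\kappa_v^-}{w_v},
\end{equation}
where $b=a+r$ and the sum is over all $a\ge0$ with $a\le\kappa_e\le N-b$ for every side $e$ of $P$. The term indexed by $a$ is $\approx q^{-a(d-a)-b(d-b)}$.
\end{proposition}

\begin{proof}
Reorient $\overline{P[r]}P$ so that $\partial f$ is positive and its mirror copy runs parallel to it. The result is the closure of a ladder with uprights labeled $\kappa_e$ and $N-r-\kappa_e$ and with rungs labeled $w_v$. Quantum skew Howe duality \cite[Sections 4 and 5]{CKM} gives
\[
\bigoplus_\kappa\Lambda^\kappa\otimes\Lambda^{N-r-\kappa}\cong\bigoplus_aU_{a,b}\otimes L(N-a-b),
\]
where $L(M)$ is the irreducible $U_q(\SL_2)$-module of highest weight $M$. The rungs at merges and splits of $P$ act by the divided powers $E^{(w_v)}$ and $F^{(w_v)}$, respectively. In the standard basis $z_0,\dots,z_M$ of $L(M)$,
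\[
E^{(w)}z_p=\qb{p+w}{w}z_{p+w},\qquad F^{(w)}z_p=\qb{M-p+w}{w}z_{p-w},
\]
and the level $\kappa$ corresponds to $p=\kappa-a$. Taking the quantum trace gives \eqref{eq:polygon}.

We have $\dim_qU_{a,b}\approx q^{-a(N-a)-b(N-b)}$. Put $n=N-d$. The product of binomials is $\approx q^{-D}$, where
\[
D=\sum_{\text{merge}}w_v(\kappa_v^--a)+\sum_{\text{split}}w_v(N-b-\kappa_v^+)=n(N-a-b)-\tfrac12\sum_vw_v^2=\deg\varepsilon-n(a+b).
\]
The middle equality holds because $2w_v\kappa_v^{\pm}=(\kappa_v^+)^2-(\kappa_v^-)^2\pm w_v^2$ and the differences of squares telescope around $\partial f$. The last claim follows.
\end{proof}

\subsection{Outerplanar webs}

A web is \emph{outerplanar} if the closure of each inner face is a disk and each vertex lies on an outer face. An edge with inner faces on both sides is an \emph{inner edge}. The other sides of inner faces are \emph{outer sides}. In an outerplanar web the inner edges are pairwise disjoint. The \emph{face graph} has the inner faces as vertices, with an edge $f\sim g$ for each inner edge. It is a forest, since a cycle would cut off some vertex of the web from the outer faces.

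Suppose an inner edge joins two merges or two splits. The associativity isomorphism of \cite{RW} then separates the two faces without changing any defect. \emph{We therefore include in the definition of outerplanar that every inner edge joins a merge to a split.}

\begin{definition}
Let $W$ be outerplanar. Consider vectors $a=(a_f)$ of nonnegative integers indexed by the inner faces, and set $a_f=0$ on outer faces. Call $a$ \emph{admissible} if
\[
|a_f-a_g|\le\min(\ell_e,N-\ell_e)
\]
whenever an edge $e$ separates the faces $f$ and $g$. Put
\[
Q_W(a)=\sum_fa_f(d_f-a_f)+\sum_{f\sim g}a_fa_g,
\]
where the sums run over the vertices and the edges of the face graph.
\end{definition}

\begin{thm}\label{thm:pairing}
For every outerplanar web $W$,
\[
(W,W)=\sum_{a\text{ admissible}}q^{-2Q_W(a)}\bigl(1+O(q)\bigr).
\]
Hence the lowest degree of $\End(W)$ is $-2\max_a Q_W(a)$, and the rank in that degree is the number of admissible $a$ attaining the maximum. In particular, $W$ is tight if and only if $Q_W(a)<0$ for every admissible $a\neq0$.
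\end{thm}

The proof takes three lemmas. Both sides of the formula are multiplicative under disjoint union, so we assume that $W$ is connected.

Draw $W$ and $\overline W$ on the two hemispheres of a sphere. For each outer side $e$, choose an arc that crosses $e$, runs through the adjacent outer face to the equator, and continues as its own mirror image. Choose these arcs to be disjoint. Such an arc meets only $e$ and $\overline e$, which together carry the multiplicity-free module
\[
\Lambda^{\ell}\otimes(\Lambda^{\ell})^*=\bigoplus_{a=0}^{\min(\ell,N-\ell)}U_{a,a},\qquad \ell=\ell_e.
\]
Let $\pi_a$ be the projector onto $U_{a,a}$, with $\pi_a=0$ for larger $a$. Insert $\pi_{a_f}$ along the arc of every outer side of every inner face $f$. Let $Z(W,a)$ be $q^{\deg\varepsilon}$ times the value of this diagram, and put
\[
\nu(W,a)=q^{2Q_W(a)}Z(W,a).
\]
Call $a$ \emph{bounded} if the admissibility inequalities hold on all outer sides. Otherwise $Z(W,a)=0$.

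\begin{lemma}\label{lem:Z}
We have $(W,W)=\sum_aZ(W,a)$, and $Z(W,a)$ is invariant under reorientation of $W$. If $W$ is a polygon and $a$ is bounded, then $\nu(W,a)\approx1$.
\end{lemma}

\begin{proof}
Insert $\id=\sum_a\pi_a$ on every arc. Two arcs belonging to the same face $f$ can be joined, through $f$ and its mirror image, into a closed curve that meets the diagram nowhere else. The part of the diagram on one side of this curve is an intertwiner. By Schur's lemma, the two projectors must have the same index in any nonzero term. This proves the first claim.

A reorientation introduces signs and tags. The tags on $e$ and $\overline e$ form an intertwiner, so they pass through the projectors, and then all tags cancel in pairs. Thus $Z(W,a)$ changes by a sign that is independent of $a$. Summing over $a$ shows that the sign is $+1$.

For a polygon, $Z(W,a)$ is the term indexed by $a$ in \eqref{eq:polygon} with $r=0$.
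\end{proof}

There are two ways to cut $W$. A \emph{bridge} is an edge between two vertices with outer faces on both sides, and cutting it gives two webs. Alternatively, take two points $p,p'$ on outer sides of a face $f$. There is an arc across the disk that passes through $f$ and meets $W$ only at $p,p'$. It cuts $W$ into pieces $A$ and $B$.

Call such a piece a \emph{comb} if it is a path from $p$ to $p'$ with labels in $[a_f,N-a_f]$, together with legs that run to the boundary. If $a$ is bounded, each piece can be replaced by a comb with the same ends. Indeed, one straight corner adjusts the level, and one turning corner with a leg labeled $N$ adjusts the sign.

\begin{lemma}\label{lem:cut}
Let $a$ be bounded, and use the same letter for its restrictions.
\begin{enumerate}
\item If a bridge cuts $W$ into $W'$ and $W''$, then $\nu(W,a)\approx\nu(W',a)\,\nu(W'',a)$.
\item If $W=A\cup B$ as above and $A',B'$ are combs that can replace $A,B$, then
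\[
\nu(A\cup B,a)\approx\nu(A\cup B',a)\,\nu(A'\cup B,a).
\]
In particular, if $B$ is itself a comb, then $\nu(A\cup B,a)\approx\nu(A\cup B',a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\ell$ be the label of the bridge. The bridge and its mirror image form a two-edge cut of the diagram. Since $\Lambda^\ell$ is irreducible,
\begin{equation}\label{eq:bridge}
q^{\ell(N-\ell)}\qb N\ell\, Z(W,a)=Z(W',a)\,Z(W'',a).
\end{equation}
The factor in front is $\approx1$, and $Q_W=Q_{W'}+Q_{W''}$.

(2) Place projectors at $p$ and $p'$. The double of each piece is then a map between two copies of the irreducible module $U_{a_f,a_f}$, so it lies in a one-dimensional space. Therefore
\[
Z(A\cup B,a)\,Z(A'\cup B',a)=Z(A\cup B',a)\,Z(A'\cup B,a).
\]
The same identity holds for $\nu$, because $Q-a_f(N-a_f)$ is a sum of contributions from the two pieces. Finally, a union of two combs is a polygon, and for it $\nu\approx1$.
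\end{proof}

\begin{lemma}\label{lem:two}
Let $W$ consist of two faces $f,g$ with a common inner edge $e$, together with legs that run to the boundary. Let $(a_f,a_g)=(a,b)$ be bounded. Then $\nu(W,(a,b))\approx1$ if $|a-b|\le\min(\ell_e,N-\ell_e)$, and $\nu(W,(a,b))=0$ otherwise.
\end{lemma}

\begin{proof}
Reorient $W$ so that $e$ runs from its merge to its split and both faces are bounded by directed cycles. Write $\ell_e=N-m$. Let the sides entering $e$ have labels $x_f,x_g$, and let those leaving it have labels $y_f,y_g$. Since $a\le x_f$ and $b\le x_g$, the inequality $|a-b|\le N-m$ is automatic. So the condition in the lemma is $|a-b|\le m$.

By Lemma \ref{lem:cut}(2), the class of $\nu(W,(a,b))$ under $\approx$ does not depend on the combs that complete the two faces. Denote this class by $K(a,b)$. It is defined whenever $x_f,y_f\in[a,N-a]$ and $x_g,y_g\in[b,N-b]$.

Fix $a$ and a comb completing $f$. Let $j\ge0$ satisfy $x_g,y_g\in[j,N-j]$. Complete $g$ to a square whose fourth side is labeled $j$, and call the resulting web $W^j$. Associativity at the top and at the bottom, followed by removal of a digon, gives
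\[
\begin{tikzpicture}[baseline=-2pt,scale=.9,font=\scriptsize]
\draw[ar] (-1,-1.2) node[left]{$x_f$}--(0,-.6);
\draw[ar] (0,-.6)--node[left]{$N-m$}(0,.6);
\draw[ar] (0,.6)--(-1,1.2) node[left]{$y_f$};
\draw[ar] (0,.6)--node[above]{$y_g$}(1.4,.6);
\draw[ar] (1.4,.6)--node[right]{$j$}(1.4,-.6);
\draw[ar] (1.4,-.6)--node[below]{$x_g$}(0,-.6);
\draw[ar] (1.4,.6)--(2.2,1.2) node[right]{$y_g-j$};
\draw[ar] (2.2,-1.2) node[right]{$x_g-j$}--(1.4,-.6);
\end{tikzpicture}
\;=\;\qb{m+j}{j}\;
\begin{tikzpicture}[baseline=-2pt,scale=.9,font=\scriptsize]
\draw[ar] (-1,-1.2) node[left]{$x_f$}--(0,-.6);
\draw[ar] (1,-1.2) node[right]{$x_g-j$}--(0,-.6);
\draw[ar] (0,-.6)--node[right]{$N-m-j$}(0,.6);
\draw[ar] (0,.6)--(-1,1.2) node[left]{$y_f$};
\draw[ar] (0,.6)--(1,1.2) node[right]{$y_g-j$};
\end{tikzpicture}.
\]
Thus $W^j=\qb{m+j}jP^j$, where $P^j$ is a polygon of defect $d_f+j$. In $W^j$ the face $g$ has defect $m+j$. Summing over $b$ removes the projectors of $g$, and the relation above does not touch those of $f$. Hence
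\[
\sum_{b=0}^jZ(W^j,(a,b))=\qb{m+j}{j}^2Z(P^j,a).
\]
By Lemma \ref{lem:Z}, the right side is $\approx q^{-2mj-2a(d_f+j-a)}$ if $a\le m+j$, and it is zero otherwise. Since $Q_{W^j}(a,b)=a(d_f-a)+b(m+j+a-b)$, we obtain
\begin{equation}\label{eq:triangular}
\sum_{b=0}^jq^{2(j-b)(m+a-b)}\,\nu(W^j,(a,b))\approx
\begin{cases}1,&j\ge a-m,\\0,&j<a-m.\end{cases}
\end{equation}

The term $b=j$ has coefficient $1$. Induction on $j$ therefore gives $K(a,j)=0$ for $j<a-m$. Now let $a-m\le j\le a+m$. For $b<j$ the exponent in \eqref{eq:triangular} is positive, and by induction $K(a,b)$ is $0$ or $\approx1$. Hence $K(a,j)\approx1$. Finally, $K(a,b)=0$ for $b>a+m$, by the first case with $f$ and $g$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairing}]
Let $a$ be bounded. By Lemma \ref{lem:Z}, it suffices to show that $\nu(W,a)\approx1$ if $a$ is admissible and $\nu(W,a)=0$ otherwise. We use induction on the number of inner edges. By Lemma \ref{lem:cut}(1), we may assume that $W$ has no bridge.

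If there is no inner edge, then $W$ is an arc, a single vertex with three legs, or a polygon. In the first two cases $\langle\overline WW\rangle$ is $\qb N\ell$ or $\qb N{x+y}\qb{x+y}x$, and $(W,W)\approx1$. Polygons are covered by Lemma \ref{lem:Z}. The case of one inner edge is Lemma \ref{lem:two}.

If there are more inner edges, some face has two of them, because the face graph of a connected web without bridges is connected. Cut this face at two outer sides that separate those edges. Lemma \ref{lem:cut}(2) distributes the inner edges between two webs, each with fewer of them, and the induction hypothesis applies.

The statements about $\End(W)$ follow from \eqref{eq:rank}.
\end{proof}

\section{Decomposing webs with $\GL_N$ foams}

We now pass to foams. We state the relations among the foams attached to a face and derive the decomposition theorems from them. The relations themselves are proved in Section \ref{sec:proof}.

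\subsection{$\GL_N$ foams attached to a face}\label{sec:disk}
Let $W$ be any web, and let $f$ be an inner face whose closure is a disk. Write $d=d_f$. Define foams
\[
D_k^+\colon W[k]\to W[k+1],\qquad D_k^-\colon W[k+1]\to W[k]
\]
as follows. Each is the identity of its source in the lower half and the identity of its target in the upper half. In between, a horizontal copy of $f$ is inserted as a facet of thickness $1$. At the corners of $f$ these foams have singular vertices of the standard type.

Let $u$ be the number of turning merges of $f$, which equals the number of turning splits. Put $\sigma_k=(-1)^{1+u+\lambda_k}$, where
\[
\lambda_k=\sum_{\substack{v\text{ straight merge}\\ \text{with positive sides}}}\ell_v\;+\sum_{v\text{ turning merge}}(\text{label in $W[k]$ of the positive side at }v).
\]
Then $\sigma_k=(-1)^u\sigma_{k-1}$. For $i\ge0$, let $\psi_i$ be $D_k^+$ with its disk decorated by $x^i$. Let $\psi_i^*$ be $\sigma_kD_k^-$ with the same decoration. We omit $k$ from the notation.

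Let $\Pi(t)=\prod_{j=1}^N(t-X_j)$. For a corner $v$, let $L_v(t)=\prod(t-x)$, where $x$ runs over the variables of the leg at $v$. Expand in powers of $t^{-1}$:
\begin{equation}\label{eq:y}
\Pi(t)^{u-1}\prod_{v\text{ straight merge}}L_v(t)\prod_{v\text{ turning merge}}L_v(t)^{-1}=\sum_{r\ge0}y_r\,t^{-d-r}.
\end{equation}
Then $y_0=1$, and we put $y_r=0$ for $r<0$. Each $y_r$ is a linear combination of decorations on the legs, of degree $2r$. It therefore acts on every $W[k]$ and commutes with all $\psi_i$ and $\psi_i^*$.

\begin{thm}\label{thm:clifford}
The foams $\psi_i$ and $\psi_i^*$ have degree $2i+1-d$. On every $W[k]$ they satisfy
\begin{gather*}
\psi_i\psi_l+\psi_l\psi_i=0,\qquad \psi^*_i\psi^*_l+\psi^*_l\psi^*_i=0,\qquad \psi_i^2=0,\qquad(\psi_i^*)^2=0,\\
\psi_l^*\psi_i+\psi_i\psi_l^*=y_{i+l+1-d}.
\end{gather*}
\end{thm}

Suppose that $d>0$. Let $\sum\bar y_rt^{-r}$ be the inverse of the series $\sum y_rt^{-r}$. For $0\le i<d$, put
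\[
\beta_i=\psi_i,\qquad \alpha_i=\sum_{r=0}^{d-1-i}\bar y_r\,\psi^*_{d-1-i-r},\qquad\text{and let}\qquad \omega_f=\prod_{i=0}^{d-1}\alpha_i\beta_i.
\]

\begin{proposition}\label{prop:split}
Let $d>0$. Then $\omega_f$ is an idempotent of degree zero on each $W[k]$. If $V[k]$ denotes its image, then
\[
W[k]\cong\bigoplus_{s=0}^d\qb ds\,V[k-s].
\]
\end{proposition}

\begin{proof}
By Theorem \ref{thm:clifford}, the $\alpha_i$ anticommute and square to zero, and so do the $\beta_i$. Moreover
\[
\alpha_l\beta_i+\beta_i\alpha_l=\sum_{r=0}^{d-1-l}\bar y_r\,y_{i-l-r}=\delta_{il},\qquad \deg\beta_i=-\deg\alpha_i=2i+1-d.
\]
Hence the $\alpha_i\beta_i$ are commuting idempotents with complements $\beta_i\alpha_i$, and $\alpha_i\omega_f=0=\omega_f\beta_i$. For a subset $S=\{i_1<\dots<i_s\}$ of $\{0,\dots,d-1\}$, put $\beta_S=\beta_{i_1}\cdots\beta_{i_s}$ and $\alpha_S=\alpha_{i_s}\cdots\alpha_{i_1}$. The relations give
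\[
\omega_f\alpha_S\beta_{S'}\omega_f=\delta_{SS'}\,\omega_f,\qquad \sum_S\beta_S\,\omega_f\,\alpha_S=\prod_i(\alpha_i\beta_i+\beta_i\alpha_i)=\id.
\]
Thus $W[k]\cong\bigoplus_SV[k-|S|]\{\deg\beta_S\}$. Finally, $\sum_{|S|=s}q^{\deg\beta_S}=\qb ds$.
\end{proof}

\begin{corollary}\label{cor:positive}
If a web has a face of positive defect whose sides all have labels in $[1,N-1]$, then the web is decomposable.
\end{corollary}

\begin{proof}
The labels of $W[-1]$, $W$ and $W[1]$ lie in $[0,N]$. Passing from one to the next raises $h(f)$ by one in the standard coloring. This changes only the pigment given by the new value of $h(f)$ modulo $N$, and only along $\partial f$. Giving the disk that pigment colors the foams $D_{-1}^+$ and $D_0^+$. By Lemma \ref{lem:nonzero}, both maps $\beta_0\colon W[-1]\to W$ and $\beta_0\colon W\to W[1]$ are nonzero. Since $\beta_0\alpha_0\beta_0=\beta_0$, the complementary idempotents $\beta_0\alpha_0$ and $\alpha_0\beta_0$ of $W$ are both nonzero.
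\end{proof}

\subsection{Webs without adjacent inner faces}
Let $W$ be a web with no inner edge. Its inner faces are then disks with disjoint closures. Let $I$ be the set of inner faces of positive defect. For $k\in\Z^I$, let $W[k]$ be obtained by adding $k_f$ to the levels of each $f\in I$. The foams attached to different faces commute, since they can be moved past each other by isotopy. Let $V[k]$ be the image of $\prod_{f\in I}\omega_f$ on $W[k]$.

\begin{thm}\label{thm:main}
Let $W$ be a web with no inner edge. The following hold in $\Kar(\Foam)$ over any integral domain $\kk$.
\begin{enumerate}
\item The object $V[j]$ is nonzero if and only if $0\le\kappa_e+j_f\le n_f$ for every $f\in I$ and every side $e$ of $f$. In that case it is tight.
\item The module $\Hom(V[j],V[j'])$ vanishes in degrees below $\sum_{f\in I}r_f(d_f+r_f)$, where $r_f=|j_f-j'_f|$. In particular, no two of the nonzero $V[j]$ are isomorphic up to shift.
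\item The web $W$ has the following decomposition into indecomposable objects:
\[
W\cong\bigoplus_s\ \prod_{f\in I}\qb{d_f}{s_f}\;V[-s],\qquad
\max\bigl(0,\max_e\kappa_e-n_f\bigr)\le s_f\le\min\bigl(d_f,\min_e\kappa_e\bigr),
\]
where $e$ runs over the sides of $f$.
\end{enumerate}
\end{thm}

\begin{proof}
Applying Proposition \ref{prop:split} to each face in $I$ gives
\begin{equation}\label{eq:multi}
W[k]\cong\bigoplus_{0\le s_f\le d_f}\ \prod_{f\in I}\qb{d_f}{s_f}\,V[k-s].
\end{equation}
So $V[j]$ is an unshifted summand of $W[k]$ whenever $k_f\in\{j_f,j_f+d_f\}$ for all $f$. If the inequalities in (1) fail, one of these webs has a label outside $[0,N]$, and $V[j]=0$.

Let $j$ and $j'$ satisfy the inequalities. Choose $(k_f,k'_f)=(j_f,j'_f+d_f)$ if $j_f\le j'_f$, and $(k_f,k'_f)=(j_f+d_f,j'_f)$ otherwise. Then $\Hom(V[j],V[j'])$ is a summand of $\Hom(W[k],W[k'])$, and $|k_f-k'_f|=d_f+r_f$.

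The two webs have the same labels on their bridges. Cutting the bridges as in \eqref{eq:bridge} shows that $(W[k],W[k'])$ is, up to $\approx$, a product of polygon pairings, one for each inner face. We read these off from Proposition \ref{prop:polygon}. For $f\notin I$, the terms begin in degrees $2a(a-d_f)$, so the factor is $\approx1$. For $f\in I$ we have $b=a+d_f+r_f$, and the terms begin in degrees
\[
-a(d_f-a)-b(d_f-b)=a^2+(a+r_f)^2+d_fr_f\ \ge\ r_f(d_f+r_f).
\]
This proves the bound in (2). Two mutually inverse homogeneous maps cannot both have positive degree, which gives the rest of (2).

Now take $j'=j$. For $f\in I$ the terms begin in degrees $2a^2$. The term $a=0$ is present, because $0\le\kappa_e+j_f\le N-d_f$. Writing $d=(d_f)_{f\in I}$, we get $(W[j],W[j+d])\approx1$.

By \eqref{eq:multi}, the module $\Hom(W[j],W[j+d])$ is a sum of shifts of the modules $\Hom(V[j-s],V[j+t])$ with $0\le s_f,t_f\le d_f$. By (2), the summands indexed by $(s,t)$ vanish below degree
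\[
\sum_f\bigl((s_f+t_f)(d_f+s_f+t_f)-s_f(d_f-s_f)-t_f(d_f-t_f)\bigr)=\sum_f\bigl((s_f+t_f)^2+s_f^2+t_f^2\bigr).
\]
This is positive unless $s=t=0$. So in degrees $\le0$ the module $\End(V[j])$ agrees with $\Hom(W[j],W[j+d])$, and $V[j]$ is nonzero and tight. This proves (1). Part (3) is \eqref{eq:multi} for $k=0$ with the zero terms removed.
\end{proof}

\begin{example}
Take the counterclockwise hexagon with sides labeled alternately $t$ and $2t$, where $1\le t\le N/2$. Its defect is $N-3t$. It is indecomposable for $N\le3t$. For $N>3t$ it decomposes into indecomposables as
\[
\bigoplus_{s=0}^{\min(t,N-3t)}\qb{N-3t}{s}\,V[-s].
\]
For $t=1$ and $N\ge4$, the object $V[-1]$ is a crossingless matching and $V[0]$ categorifies the $6$-valent vertex. This is the decomposition found in \cite{GKWZ} for $N=4,5$ and in \cite{GLW} for all $N$.
\end{example}

\subsection{Webs with adjacent inner faces}

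\begin{thm}\label{thm:ADE}
Let $W$ be an outerplanar web whose face graph is a disjoint union of Dynkin diagrams of types A, D and E. Suppose that the sides of its inner faces have labels in $[1,N-1]$. Over any integral domain $\kk$, the following are equivalent:
\begin{enumerate}
\item $W$ is indecomposable;
\item $d_f\le0$ for every inner face $f$;
\item $W$ is tight.
\end{enumerate}
\end{thm}

\begin{proof}
Corollary \ref{cor:positive} shows that (1) implies (2). Assume (2). Then $-Q_W(a)\ge\sum a_f^2-\sum_{f\sim g}a_fa_g$ for $a\ge0$. The right side is the Tits form of the face graph, which is positive definite. So (3) follows from Theorem \ref{thm:pairing}. Finally, tight objects are indecomposable.
\end{proof}

\begin{remark}
The conclusion also holds for an arbitrary face graph, provided that every inner face has an outer side labeled $1$ or $N-1$. Admissible vectors then have entries $0$ and $1$, and the Tits form of a forest is positive on nonzero vectors of this kind. For $N=3$ this agrees with \cite{R1}.
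\end{remark}

The next two propositions show that the ADE condition is sharp.

\begin{proposition}
Let $T$ be a finite tree that is not of type A, D or E. For some $N$ there is an outerplanar web with face graph $T$, labels in $[1,N-1]$ and all defects zero that is not tight.
\end{proposition}

\begin{proof}
Choose $r\ge3$ at least as large as every valence of $T$, and let $N=6r$. For each vertex of $T$, take a $2r$-gon bounded by a directed cycle with labels alternately $6$ and $12$. Glue these along sides labeled $12$ as $T$ prescribes, with neighboring cycles turning in opposite directions. Every corner has weight $6$, so every defect is zero.

The tree $T$ contains an affine Dynkin diagram. Its minimal imaginary root $\delta$, extended by zero, has entries at most $6$. So $\delta$ is admissible and $Q_W(\delta)=0$. Theorem \ref{thm:pairing} applies.
\end{proof}

For $N=4$, take an octagon bounded by a clockwise cycle with labels alternately $2$ and $3$. Along each side labeled $3$, glue a square bounded by a counterclockwise cycle with labels $3,1,3,1$. The resulting web $W_\star$ has eight legs, all labeled $2$. Its face graph is $\widetilde D_4$, and all five defects are zero.

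\begin{proposition}\label{prop:D4}
Over a field $\kk$, the web $W_\star$ is decomposable if and only if $\operatorname{char}\kk\ne2$.
\end{proposition}

\begin{proof}
Here $-Q$ is the Tits form of $\widetilde D_4$, which is positive semidefinite. Its only admissible zeros are $0$ and $\delta=(2;1,1,1,1)$. By Theorem \ref{thm:pairing}, $\End^0(W_\star)$ has dimension $2$.

Lower the levels of all four squares by one. This gives a web $U$ made of four arcs, together with a circle, all labeled $2$. Let $\beta\colon U\to W_\star$ be the cup on that circle followed by the four foams $\psi_0$. Let $\alpha\colon W_\star\to U$ be the four foams $\psi_0^*$ followed by the cap. Both have degree $4-4=0$.

Lowering a square twice gives zero, so Theorem \ref{thm:clifford} gives $\psi_0^*\psi_0=y_1$ for each lowered square. By \eqref{eq:y}, this equals $-(x_1+x_2)$ on the circle plus terms that do not involve the circle. By Lemma \ref{lem:tau}, a sphere of thickness $2$ decorated by $(x_1+x_2)^m$ evaluates to
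\[
-\sum_{|A|=2}\frac{\bigl(\sum_{i\in A}X_i\bigr)^m}{\prod_{i\in A,\,j\notin A}(X_i-X_j)}.
\]
This is $0$ for $m<4$ and $-2$ for $m=4$, since the Grassmannian of planes in $\mathbb C^4$ has degree $2$. Hence $\alpha\beta=-2\,\id_U$.

If $\operatorname{char}\kk\ne2$, then $U$ is a summand of $W_\star$. It is a proper summand, because $U$ is tight and $W_\star$ is not.

If $\operatorname{char}\kk=2$, then $\eta=\beta\alpha$ satisfies $\eta^2=0$. The foam underlying $\eta$ has a coloring: put $\{1,2\}$ on the arcs and circles and the pigment $3$ on the disks. Its colorings are determined by their boundary values. So $\eta\neq0$ by Lemma \ref{lem:nonzero}. Thus $\End^0(W_\star)=\kk[\eta]/(\eta^2)$ is local, and $W_\star$ is indecomposable.
\end{proof}

A similar dependence on characteristic $2$ is known for Schubert varieties from Braden's examples \cite{WB}.

\subsection{Proof of the foam relations}\label{sec:proof}
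It remains to prove Theorem \ref{thm:clifford}. We keep the notation of Section \ref{sec:disk}.

Fix a coloring of $W[k]$. For a side $e$, let $A_e$ be its set of pigments if $e$ is positive, and the complementary set if $e$ is negative. For a corner $v$, let $B_v$ be the set of pigments of the leg if $v$ is straight, and the complementary set if $v$ is turning. As one goes counterclockwise, $A_e$ gains $B_v$ at a merge and loses $B_v$ at a split.

Let $r_j$ be the number of merges $v$ with $j\in B_v$. It is also the number of such splits, and $\sum_jr_j=n_f$. Call a pigment \emph{low} if it lies in no $A_e$, and \emph{high} if it lies in every $A_e$. Then $r_j=0$ exactly when $j$ is low or high. On this coloring, the series \eqref{eq:y} takes the value
\begin{equation}\label{eq:ycol}
\sum_{r\ge0}y_r\,t^{-d-r}=\prod_{j=1}^N(t-X_j)^{r_j-1}.
\end{equation}

A coloring of $D_k^+$ consists of a coloring of $W[k]$ and a low pigment. That pigment colors the disk and becomes high. Likewise, $D^-_k$ turns a high pigment into a low one.

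Below we compare foams that have the same boundary and are closed up by the same arbitrary foam. The colorings being compared agree on that closing foam. In a composite of two disk foams, the disks sit at heights $z_1<z_2$, and $\Sigma$ denotes the sphere $\partial(f\times[z_1,z_2])$.

\begin{lemma}\label{lem:same}
Consider a coloring of the closure of $D_k^-D_k^+$ or of $D_k^+D_k^-$ in which both disks have the pigment $c$. Its evaluation equals that of the corresponding coloring of the closed identity foam, multiplied by
\[
\sigma_k\prod_{j\ne c}(X_c-X_j)^{r_j-1}.
\]
\end{lemma}

\begin{proof}
In Lemma \ref{lem:tau}, only $\chi(F_c)$ and the factors $\tau_{cj}$ change.

\emph{Euler characteristics.} The surfaces $F_c$ and $F_{cj}$ change by symmetric difference with $\Sigma$. If a vertical surface contains $2r$ legs, this operation raises its Euler characteristic by $2-2r$. The pigment $c$ lies in no $B_v$. So $F_c$ contains exactly the $2u$ legs at turning corners, and $F_{cj}$ contains exactly the $2r_j$ legs with $j\in B_v$. These changes contribute the factor $(-1)^{1+u}\prod_{j\ne c}(X_c-X_j)^{r_j-1}$.

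\emph{Circles.} It remains to show that $\sum_{j\ne c}\theta_{cj}$ changes by $\lambda_k$ modulo $2$. Near $f$, the surface $F_j$ is the product of an oriented curve with an interval. If this curve is all of $\partial f$, two circles of the same type appear, and the parity of $\theta_{cj}$ does not change.

Otherwise the curve meets $\partial f$ in disjoint arcs $\gamma$, each made of sides of one sign. The boundary of $F_{c\cap j}$ changes by symmetric difference with the boundaries of the rectangles $\gamma\times[z_1,z_2]$. On every segment that is added or removed, $F_c$ branches off $F_j$ on the side where $f$ lies. This is the left side exactly when $\gamma$ is positive. So only positive arcs affect $\theta_{cj}$.

Let $\gamma$ be positive, and suppose that $m$ of the two vertical edges of its rectangle lie in $\partial F_{c\cap j}$ in the identity foam. For $m=0$ one circle is created. For $m=1$ a circle moves by an isotopy. For $m=2$ there is an oriented band surgery, which changes the number of circles by one. The parity therefore changes by $1+m$.

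If $c$ is low in the identity foam, then $m$ counts the turning ends of $\gamma$. If $c$ is high, then $m$ counts the straight ends. In both cases
\[
1+m\equiv[\gamma\text{ starts at a straight corner}]+[\gamma\text{ ends at a turning corner}]\pmod2,
\]
where a bracket is $1$ if its condition holds and $0$ otherwise. Now sum over all $j\neq c$ and all positive arcs. The first bracket counts the pigments on the legs of the straight merges with positive sides. The second counts the pigments other than $c$ on the positive sides at the turning merges. The total is $\lambda_k$.
\end{proof}

Suppose next that the two disks have different pigments $c,c'$. Each disk changes only its own pigment, so the two colored disks can be applied in the opposite order. This \emph{exchange} is an involution on the colorings of $D^+D^+$, and also on those of $D^-D^-$. It is a bijection between the colorings with distinct disk pigments of $D_k^-D_k^+$ and of $D_{k-1}^+D_{k-1}^-$.

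\begin{lemma}\label{lem:exchange}
With undecorated disks, the exchange multiplies the evaluation of a coloring by $-1$ for $D^+D^+$ and $D^-D^-$, and by $(-1)^{u+1}$ in the mixed case.
\end{lemma}

\begin{proof}
For every pair $\{i,j\}\ne\{c,c'\}$, the union $F_i\cup F_j$ changes only by a vertical isotopy. The same holds for each $F_i$, and the surface $F_{cc'}$ does not change. By Lemma \ref{lem:tau}, we only need the change in the parity of $\theta_{cc'}$.

For $D^+D^+$ and $D^-D^-$, the sphere $\Sigma$ is a component of $F_{cc'}$. One pigment covers one disk and the positive sides, and the other covers the other disk and the negative sides. A single circle separates these regions, and the exchange reverses its type. This gives the sign $-1$.

In the mixed case, $c$ and $c'$ are both high between the disks in one foam and both low in the other. Suppose that $u=0$. In one of the foams, $F_{c\cap c'}$ has the extra component $\partial f\times[z_1,z_2]$. Its two boundary circles have opposite types, so the sign is $-1$.

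Suppose that $u>0$. Then $\partial F_{c\cap c'}$ has $2u$ vertical strands below $z_1$, one at each turning corner, and $2u$ more above $z_2$. The lower strands all have one type and the upper strands all have the other. So exactly one of the two families contributes to $\theta_{cc'}$, and no circle meets both.

Within a family, the strands point alternately up and down. They are joined in pairs along the positive sides in one foam and along the negative sides in the other. These two bijections from upward to downward strands differ by a $u$-cycle. The circles through the family are the cycles of the permutation obtained by composing such a bijection with the fixed connections through the rest of the foam. Their number therefore changes by $u-1$ modulo $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clifford}]
The foams $D_k^+$ and $D_k^-$ are mirror images and have equal degrees. By the proof of Lemma \ref{lem:same}, their composite has degree $\sum_{j\ne c}(2r_j-2)=2-2d$. This gives the degrees in the statement.

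In $D^+D^+$ and $D^-D^-$ the two disks always have different pigments. The first line of relations therefore follows from Lemma \ref{lem:exchange}.

Consider $\psi_l^*\psi_i+\psi_i\psi_l^*$ on $W[k]$. Its two terms carry the signs $\sigma_k$ and $\sigma_{k-1}=(-1)^u\sigma_k$. By Lemma \ref{lem:exchange}, the colorings with different disk pigments cancel in pairs.

Each remaining coloring consists of a coloring of the closed identity foam and a pigment $c$. This pigment is low for the first term and high for the second. By Lemma \ref{lem:same}, each coloring of the closed identity foam is thus multiplied by
\[
\sum_{c:\;r_c=0}X_c^{i+l}\prod_{j\ne c}(X_c-X_j)^{r_j-1}.
\]
This is the sum of the finite residues of $t^{i+l}\prod_j(t-X_j)^{r_j-1}$. It equals the coefficient of $t^{-1}$ in the expansion at infinity, which is $y_{i+l+1-d}$ by \eqref{eq:ycol}. The argument includes the cases where $W[k+1]$ or $W[k-1]$ is zero, since there are then no low or no high pigments, respectively.
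\end{proof}

\section*{Future directions}

Two questions are left open here. The first concerns outerplanar webs with inner edges. Proposition \ref{prop:split} splits such a web along any face of positive defect, but we have not determined how the summands decompose further. Proposition \ref{prop:D4} shows that a complete answer must depend on the characteristic. The second is to extend Theorem \ref{thm:pairing} to webs in which three inner faces meet at a vertex. Our cutting argument does not apply to them, and for $N=3$ any extension should be compared with the red graphs of \cite{R2}.

\end{document}
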